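\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}

\title{The Bernoulli property for matrix Gibbs states and equilibrium states at all real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix Gibbs state is a shift invariant measure for which $\mu[x_0\cdots x_{n-1}]\asymp e^{-nP}\|A_{x_0}\cdots A_{x_{n-1}}\|^t$. Piraino showed that it is weak Bernoulli when $t>0$ and the matrices are primitive. We prove that, for every collection of real matrices and every $t\neq0$, a totally ergodic Gibbs state is weak Bernoulli with an exponential rate, and that total ergodicity is automatic when $t<0$. For $t>0$ this covers all totally ergodic equilibrium states. We then show that the statement for equilibrium states fails at every negative exponent. For each $t<0$ there is a primitive, strongly irreducible and proximal collection in $\SL_8(\Z)$ whose unique equilibrium state is a $K$-automorphism but is not isomorphic to a Bernoulli shift.
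\end{abstract}

\section{Introduction}

A scalar Gibbs state gives each cylinder a mass comparable to the exponential of a Birkhoff sum. In the matrix analogue this exponential is replaced by a power of the norm of a product. Let $\Sigma$ be a finite alphabet, let $\A=(A_i)_{i\in\Sigma}$ be real $d\times d$ matrices and let $t\neq 0$. For a word $I=i_0\cdots i_{n-1}$ put $\abs I=n$ and $A_I=A_{i_0}\cdots A_{i_{n-1}}$. For a sequence $x$ put $x|_n=x_0\cdots x_{n-1}$. A probability measure $\mu$ on $\Sigma^{\Z}$, invariant under the shift $\sigma$, is a \emph{Gibbs state} for $(\A,t)$ if there are $C>0$ and $P\in\R$ such that
\begin{equation}\label{eq:gibbs}
C^{-1}\mu[I]\leq e^{-\abs IP}\norm{A_I}^t\leq C\mu[I]\quad\text{for all words }I.
\end{equation}
When $t<0$ this includes the requirement that no product vanishes. The number $P$ is necessarily the pressure $P(\A,t)=\lim\frac1n\log\sum_{\abs I=n}\norm{A_I}^t$. By Jensen's inequality every invariant measure satisfies
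\begin{equation}\label{eq:var}
h(\mu)+t\Lambda(\mu)\leq P(\A,t),\qquad\text{where }\Lambda(\mu)=\lim_{n\to\infty}\frac1n\int\log\norm{A_{x|_n}}\,d\mu(x).
\end{equation}
Measures which maximize the left side are called \emph{equilibrium states}. Every Gibbs state is one. Conversely, if $t>0$ and the pressure is finite, then every ergodic equilibrium state is a Gibbs state for an irreducible block of $\A$ \cite{FK}.

We ask for which $\A$ and $t$ these measures are isomorphic to Bernoulli shifts. By \cite{FO} the following property is sufficient.

\begin{definition}
The measure $\mu$ is \emph{weak Bernoulli} if $\beta(n)\to0$, where
\[
\beta(n)=\sup_{r,s}\sum_{\abs I=r,\ \abs J=s}\abs{\mu([I]\cap\sigma^{-r-n}[J])-\mu[I]\mu[J]}.
\]
\end{definition}

\begin{definition}
The collection $\A$ is \emph{primitive} if there are $N$ and $\delta>0$ with $\sum_{\abs K=N}\norm{A_IA_KA_J}\geq\delta\norm{A_I}\norm{A_J}$ for all $I,J$. An invertible collection is \emph{strongly irreducible} if it preserves no finite union of proper non-zero subspaces. It is \emph{proximal} if some product has a simple eigenvalue larger in modulus than all the others.
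\end{definition}

Piraino \cite{Pi} proved that the Gibbs state of a primitive collection is weak Bernoulli for every $t>0$. He obtained an exponential rate under further hypotheses, notably for invertible, strongly irreducible and proximal matrices. Morris \cite{Mo} proved $\psi$-mixing for all totally ergodic equilibrium states of invertible matrices with $t>0$, and for products of such potentials, and asked whether the rate is exponential.

The case $t<0$ was left for future work in \cite{Pi}. Rush \cite{Ru} constructed Gibbs states for $1$-typical invertible collections when $t<0$ is close to zero. Mohammadpour and Varandas \cite{MV} extended this to fiber-bunched cocycles and studied mixing in the same range (see remark \ref{rem:psi}). Mohammadpour and Quas \cite{MQ} gave an example with a freezing phase transition, below which the ergodic equilibrium states are two point masses.

Our first theorem treats Gibbs states for both signs of $t$, with no hypothesis on the matrices.

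\begin{theorem}\label{thm:gibbs}
Let $\A$ be any collection of real matrices, let $t\neq0$ and let $\mu$ be a Gibbs state for $(\A,t)$. If $t>0$, assume that $\mu$ is totally ergodic. Then there are $C>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:phi}
\abs{\mu([I]\cap\sigma^{-\abs I-n}E)-\mu[I]\mu(E)}\leq C\gamma^n\mu[I]
\end{equation}
for every word $I$, every $n\geq0$ and every event $E$ depending on the coordinates $x_0,x_1,\ldots$. In particular $\beta(n)\leq2C\gamma^n$. If $t>0$, the right side of \eqref{eq:phi} can be replaced by $C\gamma^n\mu[I]\mu(E)$.
\end{theorem}

Total ergodicity is necessary for the conclusion, and it follows from primitivity \cite[section 4]{Pi}. So theorem \ref{thm:gibbs} contains the main theorem of \cite{Pi}. Without the rate, the case $t<0$ could also be deduced from the work of Bradley \cite{Br} used there.

For $t<0$ an equilibrium state need not be a Gibbs state. One would like to know whether it is still Bernoulli, at least when it is unique and mixing and the matrices satisfy all the usual hypotheses. Our second theorem shows that this fails at every negative exponent.

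\begin{theorem}\label{thm:counter}
For every $t_0<0$ there is a primitive, strongly irreducible and proximal collection in $\SL_8(\Z)$ which has exactly one equilibrium state for each $t<t_0$. This measure does not depend on $t$. It is a $K$-automorphism, and it is not isomorphic to a Bernoulli shift.
\end{theorem}

Freezing onto prescribed subshifts is known for suitably chosen continuous potentials \cite{CKQ}. Here the potential is determined by finitely many integer matrices. We do not know the least dimension in which such an example exists.

In section \ref{sec:gap} we show that, after a change of representation, the Gibbs inequality alone forces a gap between the first two Lyapunov exponents. In section \ref{sec:transfer} we combine this with the transfer operators of \cite{GL,Pi} to prove theorem \ref{thm:gibbs}. Section \ref{sec:machine} turns a machine with three stacks into a collection of matrices whose measures of zero exponent describe the runs of the machine. In section \ref{sec:counter} we program the machine to write a process of Feldman \cite{Fe} and deduce theorem \ref{thm:counter}.

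\section{The Lyapunov exponents of a Gibbs state}\label{sec:gap}

In this section and the next, $\mu$ is as in theorem \ref{thm:gibbs}. Multiplying the matrices by a scalar, we assume that $P=0$. The letters $C$ and $c$, and the symbol $\asymp$, refer to positive constants depending only on $\A$, $t$ and $\mu$. We also write $\mu$ for the marginal on the one-sided shift. When $\mu[I]>0$ we define a measure $\mu_I$ on the one-sided shift by $\mu_I[K]=\mu[IK]/\mu[I]$. Sub-multiplicativity of the norm gives
\begin{equation}\label{eq:dom}
\mu_I\leq C\mu\quad\text{if }t>0,\qquad\qquad\mu_I\geq c\mu\quad\text{if }t<0.
\end{equation}

\begin{lemma}\label{lem:mixing}
The measure $\mu$ has trivial future tail. In particular it is mixing.
\end{lemma}
\begin{proof}
Let $E$ be a tail event, and approximate it by events $E'$ depending on finitely many coordinates. If $t<0$, then \eqref{eq:dom} gives $\mu(E'\setminus E)\geq c\mu(E')(1-\mu(E))$, so $\mu(E)\in\{0,1\}$. If $t>0$, it gives $\mu(E'\cap E)\leq C\mu(E')\mu(E)$, so $\mu(E)=0$ or $\mu(E)\geq1/C$. The tail is then finite modulo $\mu$, and a power of $\sigma$ fixes its atoms. By total ergodicity it is trivial.
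\end{proof}

For $A_I\neq0$ put $\Delta(I)=\norm{\wedge^2A_I}/\norm{A_I}^2\in[0,1]$. Passing to the exterior power of minimal rank, as in the next lemma, is a standard device in the theory of random matrix products.

\begin{lemma}\label{lem:reduce}
After changing $\A$ and $t$, without changing $\mu$ or the sign of $t$, we may assume that
\begin{enumerate}
\item $\inf_I\Delta(I)=0$;
\item there is a unit row vector $\xi_0$ with $\norm{\xi_0A_I}\asymp\norm{A_I}$ for all $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the least rank of a matrix in the closure of $\{A_I/\norm{A_I}:A_I\neq0\}$. By compactness the first $r$ singular values of $A_I$ are comparable, so $\norm{\wedge^rA_I}\asymp\norm{A_I}^r$. Thus $\mu$ is a Gibbs state for $(\wedge^r\A,t/r)$. For this collection the closure contains a matrix of rank one, which gives (1).

Next replace $A_i$ by $A_i\otimes A_i$ and $t$ by $t/2$. This preserves (1). If $(e_k)$ is the standard basis, then the norm of $(\sum_ke_k\otimes e_k)(A\otimes A)$ is the Hilbert--Schmidt norm of $A^TA$. This is comparable to $\norm A^2=\norm{A\otimes A}$, which gives (2).
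\end{proof}

We assume (1) and (2) from now on.

\begin{proposition}\label{prop:gap}
The almost sure limit $\chi=\lim\frac1n\log\Delta(x|_n)\in[-\infty,0]$ is negative.
\end{proposition}
\begin{proof}
Let $g_n(x)$ be the conditional probability of $[x|_n]$ given $x_{-1},x_{-2},\ldots$. Then $g_n=\prod_{k<n}g_1\circ\sigma^k$ and $\int\log g_1\,d\mu=-h(\mu)=t\Lambda(\mu)$. Hence
\[
f_n(x)=\log\norm{\wedge^2A_{x|_n}}-\tfrac2t\log g_n(x)
\]
is a sub-additive sequence, and $f_n/n\to\chi$ almost surely.

Fix a word $K$ of length $k\geq1$ with $A_K\neq0$. Let $\pi$ be the probability measure on $[K]$ under which $(x_i)_{i<0}$ and $(x_i)_{i\geq k}$ are independent, each with its law under $\mu$. On the $\sigma$-algebra of the coordinates below $k+n$, the density of $\mu(\,\cdot\mid[K])$ with respect to $\pi$ is
\[
M_n(x)=\frac{g_{k+n}(x)}{\mu[K]\,\mu[V_n]},\qquad V_n=x_k\cdots x_{k+n-1}.
\]
Stopping at the first time that $M_n>2$, or that $M_n<1/2$, shows that
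\[
\pi\big(\sup_nM_n>2\big)\leq\tfrac12,\qquad\mu\big(\inf_nM_n<\tfrac12\ \big|\ [K]\big)\leq\tfrac12 .
\]
Let $G\subset[K]$ be the set on which $M_n^{1/t}\geq2^{-1/\abs t}$ for all $n\geq0$. If $t>0$, the second inequality gives $\mu(G)>0$. If $t<0$, the first one does, because then $\mu(\,\cdot\mid[K])\geq c\pi$ by \eqref{eq:dom}.

On $G$ the Gibbs inequality gives $g_{k+n}^{1/t}\geq c\norm{A_K}\norm{A_{V_n}}$, with $c$ independent of $K$. Also $\norm{\wedge^2A_{KV_n}}\leq\Delta(K)\norm{A_K}^2\norm{A_{V_n}}^2$. So $f_{k+n}\leq\log(\Delta(K)/c^2)$ on $G$. By lemma \ref{lem:reduce} we can choose $K$ so that $f_m\leq-1$ on $G$ for all $m\geq k$. Cutting a typical orbit at every $k$-th visit to $G$ and using sub-additivity, we obtain $\chi\leq-\mu(G)/k$.
\end{proof}

\section{Transfer operators and the rate of mixing}\label{sec:transfer}

We now prove theorem \ref{thm:gibbs}. Represent points of projective space by unit row vectors, with the metric $d(\xi,\xi')=\norm{\xi\wedge\xi'}$. When $\xi A_K\neq0$, write $\xi\cdot K$ for its direction. Then
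\begin{equation}\label{eq:contract}
d(\xi\cdot K,\xi'\cdot K)\leq\frac{\norm{\wedge^2A_K}}{\norm{\xi A_K}\norm{\xi'A_K}}\,d(\xi,\xi').
\end{equation}
Let $\Omega$ be the closure of the set of points $\xi_I=\xi_0\cdot I$ with $A_I\neq0$. Lemma \ref{lem:reduce} gives $\norm{\xi_IA_K}^t\asymp\mu_I[K]$. By continuity,
\begin{equation}\label{eq:sum}
\sum_{\abs K=n}\norm{\xi A_K}^t\asymp1\quad\text{for all }\xi\in\Omega\text{ and }n\geq0.
\end{equation}
In particular $\norm{\xi A_K}\geq c$ when $t<0$. Define operators on functions on $\Omega$ by
\[
L_Kf(\xi)=\norm{\xi A_K}^tf(\xi\cdot K),\qquad L=\sum_{i\in\Sigma}L_i,
\]
with $L_Kf(\xi)=0$ if $\xi A_K=0$. Then $L_{KK'}=L_KL_{K'}$, and \eqref{eq:sum} says that $L^n1\asymp1$.

For $t<0$ the weights favour words on which $\norm{\xi A_K}$ is much smaller than $\norm{A_K}$, and on such words \eqref{eq:contract} need not give contraction. The next lemma deals with this.

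\begin{lemma}\label{lem:moment}
If $t<0$, there are $\alpha\in(0,1]$ and $\delta>0$ such that for all $\xi\in\Omega$ and $n\geq1$
\[
\sum_{\abs K=n}\norm{\xi A_K}^t\left(\frac{\norm{\wedge^2A_K}}{\norm{\xi A_K}^2}\right)^{\alpha}\leq Ce^{-\alpha\delta n}.
\]
\end{lemma}
\begin{proof}
Put $F(I,K)=\log(\norm{\wedge^2A_K}/\norm{\xi_IA_K}^2)$. By continuity it is enough to prove that $\int e^{\alpha F(I,x|_n)}d\mu_I\leq Ce^{-\alpha\delta n}$ for all $I$. We have
\[
F(I,KK')\leq F(I,K)+F(IK,K'),
\]
and there is $C_1\geq0$ with $F(I,i)\leq C_1$ for all words $I$ and letters $i$.

The ratio $\mu_I[x|_n]/\mu[x|_n]$ is a $\mu$-martingale of mean one. It therefore stays below $4$ on a set of $\mu$-measure at least $3/4$. On that set $\norm{\xi_IA_{x|_n}}\geq c\norm{A_{x|_n}}$ for all $n$. Combining this with proposition \ref{prop:gap}, we find $\delta>0$ and $C_2\geq0$, independent of $I$, such that the event
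\begin{equation}\label{eq:good}
F(I,x|_n)\leq C_2-\delta n\quad\text{for all }n\geq1
\end{equation}
has $\mu$-measure at least $1/2$. By \eqref{eq:dom} it has $\mu_I$-measure at least $p$, where $p\in(0,1)$ does not depend on $I$.

Sample $x$ from $\mu_I$. At the first time $\tau$ at which the inequality in \eqref{eq:good} fails, restart, replacing $I$ by $Ix|_\tau$ and $x$ by $\sigma^\tau x$. Continue in this way. Given $x|_\tau$, the law of $\sigma^\tau x$ is $\mu_{Ix|_\tau}$. So the total number $\mathcal N$ of restarts satisfies $\mu_I(\mathcal N\geq j)\leq(1-p)^j$. A stretch of length $\ell$ which has no failure before its last letter contributes at most $C_2-\delta(\ell-1)+C_1$ to $F$. Thus
\[
F(I,x|_n)\leq-\delta n+(\mathcal N+1)(C_1+C_2+\delta).
\]
It remains to choose $\alpha$ so small that $e^{\alpha(C_1+C_2+\delta)}(1-p)<1$.
\end{proof}

For $t>0$ put $\alpha=\min\{1,t/2\}$. Let $\abs f_\alpha$ be the $\alpha$-H\"older constant of $f$, and give $C^\alpha(\Omega)$ the norm $\norm f_\alpha=\norm f_\infty+\abs f_\alpha$.

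\begin{lemma}\label{lem:DF}
Each $L_K$ is bounded on $C^\alpha(\Omega)$. There is $n_0$ such that, for every family $(f_K)_{\abs K=n_0}$ in $C^\alpha(\Omega)$,
\[
\Big|\sum_{\abs K=n_0}L_Kf_K\Big|_\alpha\leq\tfrac12\max_K\abs{f_K}_\alpha+C\max_K\norm{f_K}_\infty .
\]
\end{lemma}
\begin{proof}
We start from the inequality
\[
\abs{L_Kf(\xi)-L_Kf(\xi')}\leq\norm{\xi A_K}^t\abs f_\alpha\,d(\xi\cdot K,\xi'\cdot K)^\alpha+\norm f_\infty\big|\norm{\xi A_K}^t-\norm{\xi'A_K}^t\big| .
\]

Suppose that $t>0$. By symmetry we may assume $\norm{\xi A_K}\leq\norm{\xi'A_K}$, and the first term is absent if $\xi A_K=0$. Since $t\geq2\alpha$, inequality \eqref{eq:contract} gives
\begin{equation}\label{eq:positive}
\abs{L_Kf}_\alpha\leq\norm{A_K}^t\big(\Delta(K)^\alpha\abs f_\alpha+C\norm f_\infty\big).
\end{equation}
Now $\sum_{\abs K=n}\norm{A_K}^t\Delta(K)^\alpha\leq C\int\Delta(x|_n)^\alpha d\mu$, where zero products are omitted. This tends to $0$ by proposition \ref{prop:gap}, and the lemma follows.

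Suppose that $t<0$. For each $K$ the maps $\xi\mapsto\norm{\xi A_K}^t$ and $\xi\mapsto\xi\cdot K$ are Lipschitz on $\Omega$, because $\norm{\xi A_K}\geq c$. So $L_K$ is bounded. Choose $n_0$ for which the sum in lemma \ref{lem:moment} is at most $1/4$. If $d(\xi,\xi')$ is below some fixed $\varepsilon>0$, then $\norm{\xi'A_K}\geq\frac12\norm{\xi A_K}$ for all $K$ of length $n_0$. The first terms above then add up to at most $\frac12\max_K\abs{f_K}_\alpha\,d(\xi,\xi')^\alpha$. The second terms, and all pairs with $d(\xi,\xi')\geq\varepsilon$, are controlled by $\max_K\norm{f_K}_\infty$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:gibbs}]
The powers of $L$ are bounded in the supremum norm, and $\abs{L^{n_0}f}_\alpha\leq\frac12\abs f_\alpha+C\norm f_\infty$. Under these conditions the theorem of Ionescu Tulcea and Marinescu \cite{ITM} gives
\begin{equation}\label{eq:ITM}
L^n=\sum_\zeta\zeta^n\Pi_\zeta+R^n,\qquad\norm{R^n}_\alpha\leq C\gamma^n\qquad(n\geq1),
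\end{equation}
where $\gamma\in(0,1)$, the sum is over finitely many $\zeta$ of modulus one, and the $\Pi_\zeta$ are bounded projections on $C^\alpha(\Omega)$. Hence $u=\lim\frac1n\sum_{k<n}L^k1$ exists in $C^\alpha(\Omega)$, and it satisfies $Lu=u$ and $u\asymp1$. The formula
\[
\PP_\xi[K]=\frac{L_Ku(\xi)}{u(\xi)}\asymp\norm{\xi A_K}^t
\]
defines probability measures on the one-sided shift, with $\PP_\xi[KK']=\PP_\xi[K]\,\PP_{\xi\cdot K}[K']$.

We claim that $\PP_\xi\ll\mu$. For $t>0$ this is clear, since $\PP_\xi\leq C\mu$. For $t<0$ we have instead $\PP_\xi\geq c\mu$. Let $\mu(S)=1$. For each word $K$ the set $S_K=\{y:Ky\in S\}$ has full $\mu_K$-measure, and hence full $\mu$-measure by \eqref{eq:dom}. Thus $\PP_\xi(S\mid[K])=\PP_{\xi\cdot K}(S_K)\geq c$ for every $K$. L\'evy's zero-one law gives $\PP_\xi(S)=1$, proving the claim. Since $\mu$ is mixing, it follows that
\begin{equation}\label{eq:limit}
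\PP_\xi(\sigma^{-n}E)\to\mu(E)\quad\text{for all }\xi\in\Omega\text{ and all events }E.
\end{equation}

Let $E$ be a union of cylinders of length $m$, which we identify with a set of words, and put $u_E=\sum_{J\in E}L_Ju$. Then $0\leq u_E\leq u$. For $m>n_0$ we have $u_E=\sum_{\abs K=n_0}L_Ku_{E_K}$, where $E_K=\{J:KJ\in E\}$. So lemma \ref{lem:DF} and induction on $m$ show that $\norm{u_E}_\alpha\leq C$, independently of $m$ and $E$. If $t>0$, then \eqref{eq:positive} gives the better bound $\norm{u_E}_\alpha\leq C\mu(E)$.

Now $L^nu_E(\xi)=u(\xi)\PP_\xi(\sigma^{-n}E)$. By \eqref{eq:ITM} and \eqref{eq:limit}, the sequence $\sum_\zeta\zeta^n\Pi_\zeta u_E(\xi)$ converges to $u(\xi)\mu(E)$. Being almost periodic, it is constant. Therefore
\[
\abs{\PP_\xi(\sigma^{-n}E)-\mu(E)}\leq C\gamma^n\norm{u_E}_\alpha\quad\text{for all }\xi\in\Omega,\ n\geq0.
\]
Conditioning on the first $k+\abs I$ letters, we obtain
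\[
\abs{\PP_{\xi_0}\big(\sigma^{-k}([I]\cap\sigma^{-\abs I-n}E)\big)-\PP_{\xi_0}(\sigma^{-k}[I])\,\mu(E)}\leq C\gamma^n\norm{u_E}_\alpha\,\PP_{\xi_0}(\sigma^{-k}[I]).
\]
Let $k\to\infty$ and use \eqref{eq:limit}. This proves both forms of \eqref{eq:phi} for our sets $E$, and general events follow by approximation. For the bound on $\beta(n)$, apply \eqref{eq:phi} to the union of those $[J]$ for which the corresponding difference is positive, and sum over $I$.
\end{proof}

\begin{remark}\label{rem:psi}
The extra factor $\mu(E)$ cannot be had for $t<0$. Suppose that $\A$ contains a hyperbolic matrix $A_0\in\SL_2(\R)$ and its inverse $A_1$. If a generic third matrix is added, there are Gibbs states for small $t<0$ by \cite{Ru}. For fixed $n$, inequality \eqref{eq:gibbs} shows that $\mu[0^{m+n}1^m]/(\mu[0^m]\mu[1^m])\to\infty$ as $m\to\infty$. So $\mu$ is not $\psi$-mixing. In particular the $\psi$-mixing stated in \cite[Theorem B]{MV} cannot hold in general for negative $t$.
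\end{remark}

\section{Matrices which simulate a stack machine}\label{sec:machine}

We turn to the construction behind theorem \ref{thm:counter}. A \emph{stack machine} is a finite directed graph whose edges are called \emph{steps}. Each step carries one instruction, ``push $a$ onto stack $j$'' or ``pop $a$ from stack $j$''. Here $a$ lies in a finite set $S$ and $j\in\{1,2,3\}$. We require that the steps leaving a vertex be either a single push or pops of distinct symbols from a single stack. We also require that each stack have at least one push and one pop. A \emph{run} is a bi-infinite path.

\begin{definition}
A run is \emph{balanced} if
\begin{enumerate}
\item on each stack the pushes and pops are perfectly matched like brackets, each push of $a$ with a later pop of $a$;
\item each pop lies strictly inside a matched pair of its own stack, and each step lies strictly inside a matched pair of stack $1$.
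\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sim}
Given a stack machine and $t_0<0$, there are a finite alphabet $\Sigma$ containing its steps and a strongly irreducible, proximal collection $(A_i)_{i\in\Sigma}$ in $\SL_8(\Z)$ with the following properties.
\begin{enumerate}
\item Every invariant measure $\nu$ on $\Sigma^\Z$ satisfies $h(\nu)+t_0\Lambda(\nu)\leq0$.
\item Inducing on the set where $x_0$ is a step, and deleting all other letters, is a bijection from the ergodic measures with $\Lambda(\nu)=0$ onto the ergodic measures carried by balanced runs.
\end{enumerate}
\end{proposition}

We model each stack by a free group. The difficulty is that a group also allows a pop to be cancelled by a later push. As in the simulation of pushdown automata by free groups (see \cite{Ka}), we prevent this by leaving a padding symbol after each pop. Let $F_0$ be the free group on $S\cup\{z,e\}$. An \emph{operation} is a generator of $F_0$ or one of the elements
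\[
b=e^{-1}z^{-1}e,\qquad q_a=e^{-1}a^{-1}z\quad(a\in S).
\]
Here $z$ is the padding, $e$ announces a pop, $b$ removes one unit of padding, and $q_a$ completes the pop.

\begin{lemma}\label{lem:ops}
A non-empty product of operations is not the identity. Its reduced word is obtained using only deletions of pairs $yy^{-1}$ with $y$ a generator. In particular, if the first operation is $b$ or $q_a$, then the reduced word begins with $e^{-1}z^{-1}$ or $e^{-1}a^{-1}$ respectively.
\end{lemma}
\begin{proof}
We show by induction that the reduced word has the form $UV$, where $V$ is a non-empty word in the generators and one of the following holds. Either $U$ is empty, or $U$ ends with an inverse letter other than $e^{-1}$ and $V$ begins with $z$ or $e$. This is true for a single operation. Multiplying on the right by a generator just lengthens $V$.

Multiply instead by $e^{-1}y^{-1}y'$, where $(y,y')$ is $(z,e)$ or $(a,z)$. If $V$ ends with $ye$, these two letters are replaced by $y'$. If they are all of $V$ and $U$ is non-empty, then $y=z$ and $y'=e$, so nothing more cancels. If $V$ does not end with $ye$, then at most a final $e$ cancels. The new word ends with $y^{-1}y'$, and we take $V=y'$. In each case the form is preserved, and no letter of $U$ is cancelled.
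\end{proof}

Enlarge the graph of the machine as follows. A push of $a$ onto stack $j$ performs the operation $a$ on stack $j$. For each vertex $v$ which pops from stack $j$, add a vertex $\hat v$, an edge $v\to\hat v$ performing $e$ on stack $j$, and a loop at $\hat v$ performing $b$ on stack $j$. The step which popped $a$ at $v$ now starts at $\hat v$ and performs $q_a$. Finally, every edge which acts on stack $2$ or $3$ also performs $z$ on stack $1$. Thus every edge acts on stack $1$.

Let $\Sigma$ be the set of edges of the enlarged graph. Let $\omega_j(i)\in F_0$ be the operation of the edge $i$ on stack $j$, or the identity if there is none. Let $F$ be the free group obtained from $F_0$ by adding one generator for each vertex. For an edge $i$ from $v$ to $v'$ put
\[
\rho_1(i)=v^{-1}\omega_1(i)v',\qquad\rho_2(i)=\omega_2(i),\qquad\rho_3(i)=\omega_3(i).
\]
Extend these maps multiplicatively to all words over $\Sigma$, whether or not they are paths.

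\begin{lemma}\label{lem:free}
The map $\rho=(\rho_1,\rho_2,\rho_3)$ is injective on words.
\end{lemma}
\begin{proof}
Cut a non-empty word $I$ into maximal paths $I_1,\ldots,I_m$, with $I_l$ going from $v_l$ to $v_l'$. Then
\begin{equation}\label{eq:pieces}
\rho_1(I)=v_1^{-1}\omega_1(I_1)v_1'\;v_2^{-1}\omega_1(I_2)v_2'\cdots v_m^{-1}\omega_1(I_m)v_m'.
\end{equation}
Here $v_l'\neq v_{l+1}$, and $\omega_1(I_l)\neq1$ by lemma \ref{lem:ops}. So \eqref{eq:pieces} is reduced once each $\omega_1(I_l)$ is reduced. In particular $\rho(I)$ is not the identity, and it determines $v_1$ and $\omega_1(I_1)$.

If several edges leave $v_1$, then they perform distinct operations of the form $b$ or $q_a$ on one stack. By lemma \ref{lem:ops}, $\rho(I)$ tells us which one was used. Thus $\rho(I)$ determines the first letter of $I$. Cancel this letter and repeat.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:sim}]
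Embed $F$ in $\SL_2(\Z)$ as a Schottky group. This gives a homomorphism $\iota$ and constants $c,\kappa>0$ with $\norm{\iota(g)}\geq ce^{\kappa\abs g}$, where $\abs g$ is the reduced length. Replacing the generators by their powers makes $\kappa$ as large as we wish. So we may assume that $\sum_{g\in F}\norm{\iota(g)}^{t_0}<\infty$. Put
\[
A_i=\iota\rho_1(i)\otimes\iota\rho_2(i)\otimes\iota\rho_3(i).
\]
Then $\norm{A_I}=\prod_j\norm{\iota\rho_j(I)}$. By lemma \ref{lem:free} the sum of $\norm{A_I}^{t_0}$ over all words is finite. Hence the pressure at $t_0$ is at most $0$, and (1) follows from \eqref{eq:var}.

Every $\iota(g)$ with $g\neq1$ is hyperbolic. So a word which acts on all three stacks gives a proximal matrix. Let $H$ be the Zariski closure in $\SL_2^3$ of the semigroup generated by the triples $(\iota\rho_j(i))_j$. It is a group. Two distinct edges which act only on stack $1$ do not commute, by lemma \ref{lem:free}. They therefore generate a Zariski dense subgroup of the first factor, and $H$ contains that factor. Edges performing $a$ and $e$ on stack $2$ then show that $H$ contains the second factor, and the same holds for the third. Since $\SL_2^3$ is connected and acts irreducibly on $(\R^2)^{\otimes3}$, the collection is strongly irreducible.

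We now prove (2). The exponent $\Lambda(\nu)$ vanishes exactly when
\begin{equation}\label{eq:drift}
\int\abs{\rho_j(x|_n)}\,d\nu=o(n)\quad\text{for }j=1,2,3.
\end{equation}
By \eqref{eq:pieces} this forces almost every $x$ to be a path. Along a path, write out the operations on stack $j$ as a string of letters. Call a generator $y$ and a later $y^{-1}$ \emph{partners} if the string between them can be erased by deletions of the kind allowed in lemma \ref{lem:ops}. By that lemma, $\abs{\rho_j(x|_n)}$ differs by at most $2$ from the number of letters written at times in $[0,n)$ which have no partner in that interval.

If letters with no partner at all occur with positive probability, then the expectation of this number grows linearly. If almost surely every letter has a partner, the expectation is $o(n)$, since the probability that a letter written at time $0$ has its partner at distance more than $k$ tends to zero. So \eqref{eq:drift} holds exactly when $\nu$ is carried by paths in which every letter has a partner. A path which stays for ever on a loop at some $\hat v$ does not have this property. By recurrence, almost every path then contains infinitely many steps in both directions.

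Take such a path and keep only its steps. The partners among the letters of $S$ give the first condition for a balanced run. Each $z$ is removed by an operation $b$ which belongs to a pop, so it lies strictly inside the matched pair ending with that pop. Each pop writes a $z$ on its own stack, and each step on stack $2$ or $3$ writes a $z$ on stack $1$. This gives the second condition; a push on stack $1$ is enclosed by any pair which encloses its pop.

Conversely, a balanced run comes from exactly one such path. Before each pop we must insert the edge $v\to\hat v$, followed by one loop for each $z$ written inside its matched pair but not inside a smaller matched pair of the same stack. We do this first for stacks $2$ and $3$, and then for stack $1$.

Finally, suppose that the run is stationary. The inserted loops correspond bijectively and equivariantly to the letters $z$. So on each stack the mean number of loops per step equals the mean number of letters $z$ per step. This is at most one on stacks $2$ and $3$, and it is then finite on stack $1$ too. The insertion therefore defines a tower of finite measure, which is inverse to the inducing in (2).
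\end{proof}

\section{An equilibrium state which is not Bernoulli}\label{sec:counter}

We use the following words, which are a version of those introduced by Feldman \cite{Fe}. Put $N_n=2^{n+6}$. Let $B_{0,i}$ be the letter $i$, for $1\leq i\leq N_0$. Writing $N=N_n$, define
\begin{equation}\label{eq:feldman}
B_{n+1,i}=\Big(B_{n,1}^{N^{2i}}B_{n,2}^{N^{2i}}\cdots B_{n,N}^{N^{2i}}\Big)^{N^{2(N_{n+1}-i)}},\qquad1\leq i\leq N_{n+1}.
\end{equation}
All the words of level $n$ have the same length $\ell_n$, and $\ell_n\geq2^{N_n}$ for $n\geq1$. Each $B_{n,j}$ is used equally often in $B_{m,i}$ when $m>n$. So the frequency of any given word in $B_{m,i}$ converges as $m\to\infty$, uniformly in $i$. The limits define a stationary process $\eta$. It is not loosely Bernoulli; the proof is in the appendix.

\begin{lemma}\label{lem:program}
There is a stack machine whose balanced runs carry exactly one invariant probability measure. An induced map of this measure has $\eta$ as a factor.
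\end{lemma}
\begin{proof}
The machine executes one recursive procedure. Stack $1$ records the calls. Stack $2$ holds the data of each active call, above a separator. Stack $3$ is work space. The parts of stack $2$ above the top separator and of stack $3$ above the top marker form the two halves of a Turing tape, so the machine can carry out any algorithm on the current data. The procedure is as follows.
\begin{enumerate}
\item Push a symbol onto stack $1$ and a marker onto stack $3$.
\item Read stack $2$ down to the first separator. Halt unless the string found is the code of a pair $(n,i)$ with $1\leq i\leq N_n$.
\item If $n=0$, traverse a step reserved for the \emph{output} $i$. Otherwise go through the factors $B_{n-1,j}$ of $B_{n,i}$ in order, using a binary counter kept with the current data. For each factor, put a separator and the code of $(n-1,j)$ on stack $2$, and go to (1).
\item Erase the current data, its separator and the marker. Pop stack $1$, and resume the loop in (3) with the data now on top.
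\end{enumerate}
No other instruction involves stack $1$.

Let $W_{n,i}$ be the path from the push in (1) to the pop in (4) when the argument is $(n,i)$. Its outputs spell $B_{n,i}$. The word $W_{n+1,i}$ consists of copies of the words $W_{n,j}$, in the order given by \eqref{eq:feldman}, with extra steps before, between and after them. The counter has $O(N_n\log N_n)$ digits, and $j-1$ is the residue modulo $N_n$ of the integer part of the counter divided by $N_n^{2i}$. So each group of extra steps has length at most $N_n^D$, for some constant $D$. Hence, for $m>n$, the proportion of $W_{m,i}$ lying outside the copies of words of level $n$ is at most
\[
\varepsilon_n=\sum_{k\geq n}2N_k^D/\ell_k,
\]
and $\varepsilon_n\to0$. Each $W_{n,j}$ occurs equally often in $W_{m,i}$. It follows that the frequency of any given word in $W_{m,i}$ converges as $m\to\infty$, uniformly in $i$. Let $\bar\nu$ be the resulting invariant measure on runs.

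With $\bar\nu$-probability at least $1-\varepsilon_n$, time $0$ lies in a copy of a word of level $n$. So almost every run is an increasing union of words $W_{n,i}$ with $n\to\infty$. Such a run is balanced, because each call matches its pushes and pops, apart from the argument supplied by its caller, and leaves the caller's separator and marker in place.

Conversely, in a balanced run each step lies inside infinitely many nested matched pairs of stack $1$. A call which returns has passed the test in (2), so each of these pairs delimits a word $W_{n,i}$. By the ergodic theorem, every ergodic measure on balanced runs has the same word frequencies as $\bar\nu$. This proves uniqueness.

Output steps have positive frequency, since $\varepsilon_n<1$ for large $n$. After inducing on them, the sequence of outputs has law $\eta$.
\end{proof}

The last step is to let the machine pause at random. This is also how Feldman passes from a process of zero entropy to a $K$-automorphism.

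\begin{proof}[Proof of theorem \ref{thm:counter}]
Apply proposition \ref{prop:sim} to the machine of lemma \ref{lem:program}. There is then exactly one ergodic measure $\nu_0$ on $\Sigma^\Z$ with $\Lambda(\nu_0)=0$, and it has zero entropy by part (1) of the proposition. Add a letter $\ast$ to the alphabet, and let $A_\ast$ be the identity matrix. The new collection is still strongly irreducible and proximal. Irreducibility gives $\sum_{\abs K\leq N}\norm{A_IA_KA_J}\geq\delta\norm{A_I}\norm{A_J}$ for some $N$ and $\delta>0$ (see \cite{Pi}). Padding $K$ with copies of $\ast$ shows that the collection is primitive.

\emph{Uniqueness.} Fix $t<t_0$. Let $\mu$ be an ergodic measure on $(\Sigma\cup\{\ast\})^\Z$. Let $\theta_n$ be the indicator of $x_n\neq\ast$, and put $p=\mu(\theta_0=1)$. If $p=0$, then $h(\mu)+t\Lambda(\mu)=0$. If $p>0$, the map induced on $\{\theta_0=1\}$ is a joining of two processes: the gaps between the letters of $\Sigma$, and those letters themselves. Let $\nu$ be the law of the second process. Then $\Lambda(\mu)=p\Lambda(\nu)$, and Abramov's formula gives $h(\mu)\leq h(\theta)+ph(\nu)$. By proposition \ref{prop:sim},
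\[
h(\mu)+t\Lambda(\mu)\leq h(\theta)+p(t-t_0)\Lambda(\nu)\leq\log2 .
\]
The left side equals $\log2$ exactly when $\theta$ is a sequence of independent fair coin tosses and $\nu=\nu_0$. In that case the gaps are independent and identically distributed. Such a process is disjoint from every process of zero entropy \cite{Fu}, so the joining is the product.

Thus there is exactly one ergodic equilibrium state $\mu_0$, and by ergodic decomposition there is no other equilibrium state. To sample it, take a sequence $\theta$ of fair coin tosses and an independent sequence $y$ with law $\nu_0$. Then write $\ast$ when $\theta_n=0$ and the next letter of $y$ when $\theta_n=1$. The shift becomes the map $T(\theta,y)=(\sigma\theta,\sigma^{\theta_0}y)$.

\emph{The $K$-property.} This is a case of a theorem of Meilijson \cite{Me}, and the proof is short. Let $f$ be bounded and measurable with respect to the future tail of $x$. The letters $(x_k)_{k\geq n}$ depend only on $y$, on $\theta_0+\cdots+\theta_{n-1}$ and on $(\theta_k)_{k\geq n}$. By the Hewitt--Savage law, $f=\varphi(y)$ almost surely for some function $\varphi$. The function $f\circ T=\varphi(\sigma^{\theta_0}y)$ is also tail measurable, so it too does not depend on $\theta$. Hence $\varphi\circ\sigma=\varphi$, and $f$ is constant because $\nu_0$ is ergodic. So $\mu_0$ is a $K$-automorphism.

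\emph{Failure of the Bernoulli property.} Bernoulli shifts are loosely Bernoulli, and this property passes to induced maps and to factors \cite{Fe,ORW}. The map which $\mu_0$ induces on the output steps has $\eta$ as a factor. By proposition \ref{prop:feldman}, $\mu_0$ is not loosely Bernoulli. So it is not isomorphic to a Bernoulli shift.
\end{proof}

\section{Appendix}

For completeness we give Feldman's argument for the words \eqref{eq:feldman}. Let $m(U,V)$ be the length of a longest common subsequence of the words $U$ and $V$. We use the following criterion \cite{Fe,ORW}. If an ergodic process of zero entropy is loosely Bernoulli, then for every $\varepsilon>0$ and all large $\ell$ there is a set of words of length $\ell$, of measure greater than $1-\varepsilon$, any two of which satisfy $m(U,V)>(1-\varepsilon)\ell$.

\begin{lemma}\label{lem:match}
Let $c_n=\sum_{k<n}2/N_k\leq1/16$. If $U$ is a power of $B_{n,i}$ and $V$ is a power of $B_{n,j}$ with $i\neq j$, then $m(U,V)\leq c_n(\abs U+\abs V)$.
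\end{lemma}
\begin{proof}
This is clear for $n=0$. Assume it for $n$ and put $N=N_n$. Let $U$ and $V$ be powers of $B_{n+1,i}$ and $B_{n+1,j}$ with $i<j$, and fix a common subsequence. The word $U$ is made of cycles $B_{n,1}^{N^{2i}}\cdots B_{n,N}^{N^{2i}}$. The word $V$ is made of stretches $V'=B_{n,l}^{N^{2j}}$, each at least $N$ times as long as a cycle.

For each $V'$, take the shortest segment of $U$ containing the letters matched to it, and enlarge this segment to a union $U'$ of whole cycles. The segments were disjoint before enlargement, so $\sum\abs{U'}\leq\abs U+2\abs V/N$.

The stretches of $U'$ with the same index $l$ as $V'$ have total length $\abs{U'}/N$. The other stretches of $U'$ are matched into disjoint segments of $V'$. Enlarging each of these segments to a power of $B_{n,l}$ adds at most $2\ell_n$ letters, which is $2N^{-2i}$ times the length of a stretch of $U'$. By the inductive hypothesis, the number of matched letters of $V'$ is at most
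\[
\abs{U'}/N+c_n\big((1+2N^{-2i})\abs{U'}+\abs{V'}\big)\leq c_{n+1}\abs{U'}+c_n\abs{V'}.
\]
Summing over $V'$ gives $m(U,V)\leq c_{n+1}\abs U+(c_n+2c_{n+1}/N)\abs V\leq c_{n+1}(\abs U+\abs V)$.
\end{proof}

\begin{proposition}\label{prop:feldman}
The process $\eta$ is not loosely Bernoulli.
\end{proposition}
\begin{proof}
It is ergodic by lemma \ref{lem:program}. It has at most $N_n^2\ell_n$ words of length $\ell_n$, so its entropy is zero.

Let $G_j$ be the set of subwords of $B_{n,j}^2$ of length $\ell_n$. By lemma \ref{lem:match}, words from two different sets $G_j$ satisfy $m(U,V)\leq\ell_n/4$. In particular these sets are disjoint. In the words of higher level each $B_{n,j}$ is used equally often, and always at least $N_n^2$ times in succession. Hence $\eta(G_j)\geq N_n^{-1}(1-N_n^{-2})$ for each $j$.

A set of words any two of which satisfy $m(U,V)>\ell_n/4$ meets at most one $G_j$. Its measure is therefore at most $N_n^{-1}+N_n^{-2}$. So the criterion fails for $\varepsilon=1/2$.
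\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} R.~C. Bradley. On the $\psi$-mixing condition for stationary random sequences. \emph{Trans. Amer. Math. Soc.}, 276:55--66, 1983.

\bibitem{CKQ} J.-R. Chazottes, T.~Kucherenko and A.~Quas. Freezing phase transitions for lattice systems and higher-dimensional subshifts. arXiv:2504.20881.

\bibitem{Fe} J.~Feldman. New $K$-automorphisms and a problem of Kakutani. \emph{Israel J. Math.}, 24:16--38, 1976.

\bibitem{FK} D.-J. Feng and A.~K\"aenm\"aki. Equilibrium states of the pressure function for products of matrices. \emph{Discrete Contin. Dyn. Syst.}, 30:699--708, 2011.

\bibitem{FO} N.~A. Friedman and D.~S. Ornstein. On isomorphism of weak Bernoulli transformations. \emph{Adv. Math.}, 5:365--394, 1970.

\bibitem{Fu} H.~Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. \emph{Math. Systems Theory}, 1:1--49, 1967.

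\bibitem{GL} Y.~Guivarc'h and \'E.~Le Page. Simplicit\'e de spectres de Lyapounov et propri\'et\'e d'isolation spectrale pour une famille d'op\'erateurs de transfert sur l'espace projectif. In \emph{Random walks and geometry}, pages 181--259. de Gruyter, 2004.

\bibitem{ITM} C.~T. Ionescu Tulcea and G.~Marinescu. Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues. \emph{Ann. of Math.}, 52:140--147, 1950.

\bibitem{Ka} M.~Kambites. Formal languages and groups as memory. \emph{Comm. Algebra}, 37:193--208, 2009.

\bibitem{Me} I.~Meilijson. Mixing properties of a class of skew-products. \emph{Israel J. Math.}, 19:266--270, 1974.

\bibitem{MQ} R.~Mohammadpour and A.~Quas. Non-unique equilibrium measures and freezing phase transitions for matrix cocycles for negative $t$. arXiv:2507.01148.

\bibitem{MV} R.~Mohammadpour and P.~Varandas. Statistical properties of equilibrium states for fiber-bunched matrix cocycles and applications. arXiv:2508.05771.

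\bibitem{Mo} I.~D. Morris. Totally ergodic generalised matrix equilibrium states have the Bernoulli property. \emph{Comm. Math. Phys.}, 387, 2021. arXiv:2011.11497.

\bibitem{ORW} D.~S. Ornstein, D.~J. Rudolph and B.~Weiss. Equivalence of measure preserving transformations. \emph{Mem. Amer. Math. Soc.}, 37(262), 1982.

\bibitem{Pi} M.~Piraino. The weak Bernoulli property for matrix Gibbs states. \emph{Ergodic Theory Dynam. Systems}, 40, 2020. arXiv:1806.05253.

\bibitem{Ru} T.~Rush. On the superadditive pressure for 1-typical, one-step, matrix-cocycle potentials. arXiv:2308.16694.

\end{thebibliography}

\end{document}
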